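\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{\indent Theorem}
\newtheorem{lemm}[theo]{\indent Lemma}
\newtheorem{coro}[theo]{\indent Corollary}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\mode}[1]{\textsf{#1}}

\begin{document}

\title{Entropy Bounds and a Folk Theorem for Repeated Games with Equal Bounded Recall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equilibrium payoffs of a repeated game are governed by how severely each player can be punished. Suppose that every player recalls only the last $m$ stages. For two players, the punishment level tends to the usual min-max value. For three or more, its limit has been an open problem. We show that, under an entropy condition, the limit is the \emph{correlated} min-max value, and we deduce a folk theorem. The condition holds in every game, with any number of players, once each player may attach to his action a public message from a large enough fixed alphabet. Without messages, it holds in every three-player game that is invariant under a transitive group of relabelings of the actions.

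The proof has three steps. The punishers draw independent dictionaries of keys. They search in public for a key that lies in all the dictionaries. They then play a long codeword selected by this key, which the punished player has too few memory states to track. For matching games we prove a converse, and so find the exact ratio of recalls up to which the correlated min-max value can be enforced.
\end{abstract}

\section{Introduction}
Let $G$ be a game with $n$ players. Player $i$ has a finite action set $A_i$, with $|A_i|\geq 2$, and a payoff function $g_i:A\to[-1,1]$, where $A=\prod_j A_j$. The game is repeated forever, and all actions are observed. A pure strategy has \emph{recall $m$} if, on histories of length at least $m$, it depends only on the last $m$ action profiles. We call these profiles the \emph{window}. Such strategies generate an eventually periodic play, and each player receives his long-run average payoff. A mixed strategy is a lottery over pure strategies, drawn once, privately, before play begins. This model was proposed by Aumann \cite{Aumann} and developed by Lehrer \cite{Lehrer88,Lehrer94}. Write $G[m]$ for the game in which all the players have recall $m$.

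The \emph{punishment level} of player $i$ is
\begin{equation}
\label{eq:level}
w_i(m,M)=\min_{(\mu_j)_{j\neq i}}\;\max_{\tau}\;\E(\mbox{payoff of player $i$})\;,
\end{equation}
where the $\mu_j$ are \emph{independent} mixed strategies of recall $m$, and $\tau$ is a strategy of recall $M$ for player $i$. The \emph{correlated min-max value} of player $i$ is
\[
v_i=\min_Q\;\max_{b\in A_i}\;\sum_{a\in A_{-i}}Q(a)\,g_i(a,b)\;,
\]
where $Q$ ranges over all distributions on $A_{-i}=\prod_{j\neq i}A_j$. Restricting $Q$ to product distributions gives the usual min-max value, which is the punishment level when recall is unbounded.

In this paper, we study the limit of $w_i(m,m)$, and with it the limiting set of equilibrium payoffs of $G[m]$. For $n=2$ both are known \cite{Lehrer88} (see also \cite{Peretz12}). For $n\geq3$, the closest earlier results are the following. Bavly and Neyman \cite{BavlyNeyman} showed that punishers can conceal correlation when one of them is much stronger than the punished player. Peretz \cite{Peretz13} determined when two players can appear correlated to a passive observer of bounded recall. He deduced that in some games $w_i(m,m)$ stays bounded away below the usual min-max value. Bavly and Peretz \cite{BavlyPeretz} showed that the amount of correlation is at most proportional to $m/M$. As far as we know, the limit of $w_i(m,m)$ has not been found in any game in which the two min-max values differ. One obstacle is that a player, unlike an observer, can use his own actions as additional memory.

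We prove that $w_i(m,m)\to v_i$ whenever some optimal $Q$ satisfies
\begin{equation}
\label{eq:condition}
H(Q)\geq(n-2)\log|A_i|\;,\quad\mbox{and}\quad |A_{-i}|>|A_i|^{n-2}\;.
\end{equation}
This settles the problem for all games with sufficiently large public message alphabets, and for a class of games without messages that includes three-player matching pennies. Gossner \cite{Gossner} obtained correlated punishments from public messages for computationally bounded players, under a cryptographic assumption. Here no such assumption is needed.

Our construction builds on two known ideas. The use of the window as a pointer into private random tables follows \cite{Peretz13}. Secrecy against an adversary of limited memory, and key agreement through intersecting random sets, come from the bounded storage model of Maurer and Cachin \cite{Maurer,CachinMaurer}.

The rest of the paper is arranged as follows. Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:lower} shows that the punishment level cannot fall below $v_i$ in the limit. In Section~\ref{sec:keys} we construct the keys. In Section~\ref{sec:upper} we use them to bound $w_i(m,M)$ from above. Section~\ref{sec:folk} contains the folk theorem. Lastly, Section~\ref{sec:tight} shows that our condition on $M/m$ is tight for matching games.

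We do not determine the limit for every game that violates (\ref{eq:condition}). By Section~\ref{sec:tight}, the punishment level in such a game can stay bounded away from $v_i$.

\section{Notation}
\label{sec:notation}

\subsection{Punishers and target}
Assume that $n\geq3$. Outside Section~\ref{sec:folk}, player $n$ is the \emph{target} and the other $r=n-1$ players are the \emph{punishers}. Put
\[
S=A_{-n}\;,\quad B=A_n\;,\quad \beta=\log|B|\;,
\]
and drop the subscript from $g_n$, $v_n$, and $w_n$. The recall of the target is
\[
M=\lfloor\rho m\rfloor\;,
\]
where $\rho>0$ is a constant. Asymptotic notation refers to $m\to\infty$, and is always uniform in the players' strategies. We take $m$ to be large throughout.

\subsection{Entropy and concentration}
Logarithms are to base 2. For a distribution $Q$ on $S$, let
\begin{align*}
H(Q)&=-\sum_aQ(a)\log Q(a)\;,\\
V(Q)&=\max_{b\in B}\sum_aQ(a)\,g(a,b)\;.
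\end{align*}
We use the Azuma--Hoeffding inequality \cite{Hoeffding} in the following form. If $X_1,\ldots,X_t\in[-2,2]$, and each has non-positive expectation given the past, then for $y>0$,
\begin{equation}
\label{eq:azuma}
\Prob(X_1+\cdots+X_t>y)\leq e^{-y^2/(8t)}\;.
\end{equation}

\subsection{Frames}
A player with bounded recall has no clock, but he can write one into his actions. Name two of his actions $0$ and $1$, and let $u=\lceil\sqrt m\,\rceil$. A \emph{frame} is a sequence of $P\leq m$ of his actions, laid out as follows.
\begin{itemize}
\item It opens with a \emph{header}, which is the marker $10^u1$ followed by a \emph{label} of $\lceil\log^2m\rceil$ bits. Denote the length of the header by $h$.
\item The remaining stages are cut into groups of $u$ (the last may be shorter). Each group opens with the action $1$.
\end{itemize}
The stages just specified are \emph{reserved}, and the others are \emph{free}. A frame has $O(\sqrt m)$ reserved stages.

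In a succession of frames, the marker occurs only at the start of a frame, whatever is played in the free stages. Suppose that the recall is at least $P+h$. Then, once the first header has been written, the window always contains a complete header. So the player knows his position in the current frame. Moreover, while he writes a header he sees all of the preceding frame.

\section{A preliminary lower bound on $w(m,M)$}
\label{sec:lower}
Fix a constant $\alpha>0$. Let the target write frames of length $P_0=\lceil m^{3/4}\rceil$. A \emph{block} consists of $\lfloor\alpha m/P_0\rfloor$ frames, and so has
\[
T=(\alpha-o(1))\,m
\]
stages, of which $o(m)$ are reserved. A \emph{round} consists of $m^2$ blocks. The label of a frame is its serial number within the round. Thus, the target always knows his position in the round.

Call a mixed strategy of recall $M$ a \emph{block strategy} if it writes these frames and has the following form. Independent random tables $R_1,\ldots,R_{m^2}$ are drawn before play. In the $j$th block of every round, each action is determined by $R_j$, the position, and the profiles played so far in that block.

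\begin{lemm}
\label{lemm:blocks}
Fix a block strategy, a profile $\sigma$ of pure strategies of recall $m$ for the punishers, and $y\in[-1,1]$. Suppose that for every $j$ and every $W_0\in A^m$, the expected average payoff in block $j$ is at least $y$ when the punishers enter the block with window $W_0$. Then the expected long-run payoff is at least $y-o(1)$.
\end{lemm}

\begin{IEEEproof}
Play a single round from a fixed window, and let $X_j$ be $y$ minus the average payoff in block $j$. The window at the start of block $j$ is independent of $R_j$. So (\ref{eq:azuma}) applies, and the average payoff in the round is below $y-m^{-1/4}$ with probability at most $\exp(-m^{3/2}/8)$. There are only $|A|^m$ windows. Hence, with probability $1-o(1)$, the tables yield at least $y-m^{-1/4}$ from all windows simultaneously. They then do so in every round after the first.
\end{IEEEproof}

The next statement is essentially due to Lehrer \cite{Lehrer88}.

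\begin{coro}
\label{coro:lower}
For every $\rho>0$, we have $w(m,M)\geq v-o(1)$.
\end{coro}

\begin{IEEEproof}
By the minimax theorem, some distribution $q$ on $B$ yields at least $v$ against every $a\in S$. Let $R_j$ list independent samples from $q$, one for each free stage, and apply Lemma~\ref{lemm:blocks}.
\end{IEEEproof}

Two examples will accompany the derivation of the matching upper bound.

\textbf{Running Example I:} In \emph{three-player matching pennies}, each player chooses $0$ or $1$. The target receives $-1$ if all three choices agree, and $0$ otherwise. The usual min-max value is $-1/4$, whereas $v=-1/2$. The optimal $Q$ is uniform on $\{00,11\}$.

\textbf{Running Example II:} Given any game $G$, let $G^{(d)}$ be the game with action sets $A_i\times\{1,\ldots,d\}$, in which the second coordinate is a message that does not affect payoffs. Messages are public, and are recalled and forgotten along with the actions. Both min-max values of $G^{(d)}$ equal those of $G$.

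\section{Keys and dictionaries}
\label{sec:keys}
For a distribution $Q$ on $S$, define
\begin{equation}
\label{eq:rhoQ}
\rho(Q)=\frac{r}{r-1}\cdot\frac{H(Q)}{H(Q)+\beta}\;.
\end{equation}
Throughout this section, $Q$ is fixed, $H=H(Q)$, and $\rho<\rho(Q)$. Let $\epsilon>0$ be small enough that
\begin{equation}
\label{eq:epsilon}
\rho(H+\beta)+2\epsilon<\frac{r}{r-1}\,(H-3\epsilon)\;.
\end{equation}

The punishers will write aligned frames of length $P=m-h$. Their joint actions in the $D=m-O(\sqrt m)$ free stages of a frame form a word in $S^D$, called the \emph{data} of the frame. A punisher's label consists of the name of the target, a \emph{mode} (which may carry an index), and one \emph{test bit}.

\subsection{The code}
Put
\[
\ell=\left\lfloor\frac{m(H-3\epsilon)}{r-1}\right\rfloor,\quad
Z=\{0,1\}^\ell\;,\quad N=m|Z|^{r-1}\;.
\]
A \emph{key} is a pair $K=(x,z)$ with $1\leq x\leq N$ and $z\in Z$. There are $m|Z|^r$ keys. A \emph{code} assigns to each key a cyclic word over $S$, made up of $m$ \emph{segments} of length $D$. The segments are numbered $0,\ldots,m-1$, and segment $0$ must depend on $x$ only.

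The \emph{schedule} of $K$ is the periodic sequence of $m$ frames in which frame $j$ has mode \mode{run}$(j)$, test bits $0$, and segment $j$ of $K$ as its data. We need three further definitions.
\begin{itemize}
\item A key is \emph{regular} if every $s\leq(1+\rho)m$ cyclically consecutive letters $a_1,\ldots,a_s$ of its codeword satisfy
\[
\Big|sH+\sum_{t=1}^s\log Q(a_t)\Big|\leq\epsilon m\;.
\]
\item Keys $(x,z)$ and $(x',z')$ \emph{collide} if $x\neq x'$ and their codewords agree in some $D$ cyclically consecutive positions. Let $c(K)$ be the number of keys that collide with $K$.
\item Let $\tau:A^M\to B$. Suppose that the punishers play frames $1,\ldots,m-1$ of the schedule of $K$, while the target plays a word in $B^M$ and then follows $\tau$. The key is \emph{weak for $\tau$} if, for some such initial word, the sum of $g-V(Q)$ over the free stages that follow the initial word exceeds $\epsilon m^2$.
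\end{itemize}

\begin{lemm}
\label{lemm:code}
There exists a code with the following properties:
(i) The number of irregular keys is $o(|Z|^r)$.
(ii) The sum of $c(K)$ over the regular keys is $o(|Z|^{r+1})$.
(iii) For every $\tau$, the number of regular keys that are weak for $\tau$ is $o(|Z|^r)$.
\end{lemm}

\begin{IEEEproof}
Draw all the letters independently from $Q$, with one segment $0$ for each $x$. We show that each property holds with probability $1-o(1)$.

The function $\log Q$ is bounded on the support of $Q$. So, by (\ref{eq:azuma}) and a union bound, a given key is irregular with probability $2^{-\Omega(m)}$. Markov's inequality gives (i).

Next, condition on the codeword of a regular key $K$. A key with a different $x$ collides with $K$ with probability at most $m^22^{-DH+\epsilon m}$. Since $N\leq m2^{m(H-3\epsilon)}$, the expectation of $c(K)$ is at most
\[
N|Z|\cdot m^22^{-DH+\epsilon m}\leq|Z|\cdot2^{-2\epsilon m+O(\sqrt m)}\;.
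\]
Summing over the keys, we get (ii), again by Markov's inequality.

We turn to (iii). Fix $\tau$, a key, and the target's initial word. At a free stage, the punishers' letter has distribution $Q$ given the past, and the past determines the target's action. By (\ref{eq:azuma}) and a union bound over the initial words, the key is weak for $\tau$ with probability at most
\[
p=|B|^Me^{-\epsilon^2m^2/8}\;.
\]
These events are independent for distinct keys, as they do not involve segment $0$.

Call a window in $A^M$ \emph{relevant} if the punishers' part of it fits the reserved stages of a schedule at some position, and its $s\leq M$ data letters have joint probability at least $2^{-sH-\epsilon m}$ under $Q$. This notion does not depend on the code. There are at most
\[
J=\left\lceil m^2\,2^{M(H+\beta)+\epsilon m}\right\rceil
\]
relevant windows, and $J=o(|Z|^r)$ by (\ref{eq:epsilon}). A regular key gives rise to relevant windows only. Thus, it is enough to consider the maps $\tau$ that vanish on all other windows, and there are at most $|B|^J$ of these. The probability that one of them has $J$ or more weak keys is at most
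\[
|B|^J\binom{m|Z|^r}{J}p^J\leq\big(|B|\cdot m|Z|^r\cdot p\big)^J=o(1)\;,
\]
because $|Z|=2^{O(m)}$ while $p=2^{-\Omega(m^2)}$.
\end{IEEEproof}

From now on such a code is fixed. It is known to all the players, including the target.

\subsection{The dictionaries}
Each punisher $i$ privately draws a uniformly random function $z_i:\{1,\ldots,N\}\to Z$. His \emph{dictionary} is the set of keys $(x,z_i(x))$. A key is \emph{common} if it lies in all $r$ dictionaries.

\begin{lemm}
\label{lemm:dictionary}
Fix $\tau$. With probability $1-o(1)$, a common key exists, and every common key is regular, is not weak for $\tau$, and collides with no key in any dictionary.
\end{lemm}

\begin{IEEEproof}
The probability of having no common key is $(1-|Z|^{1-r})^N\leq e^{-m}$. A given key is common with probability $|Z|^{-r}$. Conditioned on this, a given key with a different $x$ lies in some dictionary with probability at most $r/|Z|$. Now apply a union bound and Lemma~\ref{lemm:code}.
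\end{IEEEproof}

\section{An upper bound on $w(m,M)$}
\label{sec:upper}
The punishers must still find a common key, with no memory other than the window. They use the data as a counter, and compare their dictionaries one bit at a time. This comparison is public. However, Lemma~\ref{lemm:code}(iii) allows the target an arbitrary initial word, and so it covers whatever he retains.

Identify $S$ with the integers modulo $|S|$. The \emph{address} of a word in $S^D$ is the least $x$ whose segment $0$ equals that word, if there is one. The protocol is given in Figure~\ref{fig:protocol}.

\begin{figure}[t]
\hrule\vspace{1ex}
The first frame has mode \mode{start} and all-zero data.

\smallskip
(i) \emph{Modes.} The mode of a frame is determined by the preceding frame.
\begin{itemize}
\item After \mode{start} or \mode{next}: if the data has an address, then \mode{test}$(1)$; otherwise, \mode{next}.
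\item After \mode{test}$(j)$: if the $r$ test bits are not all equal, then \mode{next}; otherwise, \mode{test}$(j+1)$ if $j<\ell$, and \mode{run}$(1)$ if $j=\ell$.
\item After \mode{run}$(j)$: \mode{run}$(j+1\bmod m)$.
\end{itemize}

\smallskip
(ii) \emph{Test bits.} In mode \mode{test}$(j)$, the test bit of punisher $i$ is bit $j$ of $z_i(x)$, where $x$ is the address of the preceding data. In the other modes it is $0$.

\smallskip
(iii) \emph{Data.} At a free stage, each punisher plays his coordinate of the following letter.
\begin{itemize}
\item In mode \mode{test}: the letter played $P$ stages earlier.
\item In mode \mode{next}: the letter played $P$ stages earlier, increased by $1$ if all the earlier data letters of the current frame are zero.
\item In mode \mode{run}: the next letter of the unique codeword in his dictionary that matches the last $D$ data letters at the current position. If there is no such unique codeword, he plays $0$.
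\end{itemize}
\vspace{1ex}\hrule
\caption{The punishment protocol. It ignores the actions of the target.}
\label{fig:protocol}
\end{figure}

\begin{theo}
\label{theo:upper}
Let $Q$ be a distribution on $S$. Suppose that $\rho<\rho(Q)$, or that $\rho=\rho(Q)$ and $Q$ is not uniform on $S$. Then,
\[
\limsup_{m\to\infty}\;w(m,\lfloor\rho m\rfloor)\leq V(Q)\;.
\]
\end{theo}

\begin{IEEEproof}
Assume first that $\rho<\rho(Q)$, and let the punishers follow Figure~\ref{fig:protocol}. A header depends only on the preceding frame and on the player's own dictionary. A data letter depends only on the last $P$ stages and on that dictionary. Since $m=P+h$, each choice of a dictionary gives a pure strategy of recall $m$. The resulting mixed strategies are independent.

Fix a strategy $\tau$ of the target, and assume the event of Lemma~\ref{lemm:dictionary}. A \mode{next} frame adds $1$ to the data, read as a $D$-digit number with its least significant digit first. Thus, until mode \mode{run} is entered, the data runs through $S^D$. Mode \mode{run} is entered exactly when the current address belongs to a common key. This does happen: a common key $(x,z)$ exists, and since it collides with no key in any dictionary, the address of its segment $0$ is $x$.

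Let $K$ be the common key so reached. As $K$ collides with no key in any dictionary, every punisher identifies $K$ at every later free stage. Hence, the punishers play the schedule of $K$ forever.

A period of the schedule has $m^2-o(m^2)$ stages. Frame $0$, the $M$ stages after it, and the reserved stages account for $o(m^2)$ of them. Since $K$ is not weak for $\tau$, the average payoff in each period is at most $V(Q)+\epsilon+o(1)$. The event of Lemma~\ref{lemm:dictionary} fails with probability $o(1)$, so the expected long-run payoff obeys the same bound. As $\epsilon$ can be arbitrarily small, the claim follows.

Finally, let $\rho=\rho(Q)$. Mixing $Q$ with a small amount of the uniform distribution strictly increases $H(Q)$, and thus $\rho(Q)$. Apply the first case and the continuity of $V$.
\end{IEEEproof}

\begin{coro}
\label{coro:equal}
If some $Q$ that attains $v_i$ satisfies (\ref{eq:condition}), then
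\[
\lim_{m\to\infty}w_i(m,m)=v_i\;.
\]
\end{coro}

\begin{IEEEproof}
The first inequality in (\ref{eq:condition}) is equivalent to $\rho(Q)\geq1$. If it holds with equality, then the second shows that $Q$ is not uniform. Combine Theorem~\ref{theo:upper} with Corollary~\ref{coro:lower}.
\end{IEEEproof}

\textbf{Running Example I:} Here $H(Q)=\beta=1$, and so $w(m,m)\to-1/2$.

\textbf{Running Example II:} Take an optimal $Q$ for $G$, and add independent uniform messages. If $d\geq|A_i|^{n-2}$, the resulting entropy is at least
\[
(n-1)\log d\geq(n-2)\log(d|A_i|)\;.
\]
The punishers have more than $d^{n-1}$ joint actions, so both parts of (\ref{eq:condition}) hold in $G^{(d)}$.

\section{A folk theorem}
\label{sec:folk}
A payoff vector is \emph{feasible} if it lies in the convex hull of the vectors $(g_i(a))_{i=1}^n$, $a\in A$. Let $\mathcal F$ be the set of feasible vectors $y$ such that $y_i\geq v_i$ for all $i$. Let $\mathcal E_m$ be the set of Nash equilibrium payoffs of $G[m]$.

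\begin{theo}
\label{theo:folk}
Suppose that, for every player $i$, some $Q$ that attains $v_i$ satisfies (\ref{eq:condition}). Then the following hold.
(i) Every limit of payoffs of $\epsilon_m$-equilibria of $G[m]$, with $\epsilon_m\to0$, lies in $\mathcal F$.
(ii) For all $\epsilon>0$ and large $m$, every $y\in\mathcal F$ is within $\epsilon$ of the payoff of an $\epsilon$-equilibrium of $G[m]$.
(iii) If some feasible $y$ has $y_i>v_i$ for all $i$, then $\mathcal E_m\to\mathcal F$ in the Hausdorff metric.
\end{theo}

\begin{IEEEproof}
In an $\epsilon_m$-equilibrium, player $i$ gets at least $w_i(m,m)-\epsilon_m$. So (i) follows from Corollary~\ref{coro:lower}.

Let $y'$ be the payoff vector of a periodic sequence of profiles, which we call the \emph{main path}, and let $\epsilon'>0$. By the proof of Theorem~\ref{theo:upper}, for each $i$ there is a protocol that holds player $i$ to $v_i+\epsilon'$ when $m$ is large. That bound does not depend on what was played before the protocol began. Each player draws an independent dictionary for each of the other players, and acts as follows.
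\begin{itemize}
\item If his \emph{own} actions in the window contain a complete header, he follows the protocol against the player named in it.
\item Otherwise, if the window follows the main path, he continues along that path.
\item Otherwise, he locates the first departure from the main path. He plays the appropriate symbol of a \mode{start} header that begins one stage after the departure and names the deviator.
\end{itemize}
On histories that cannot result from a deviation by one other player, the actions are immaterial.

We check that this can be done with recall $m$. Once $u$ exceeds the period of the main path, no marker occurs in that path or across its junction with the first header. The third rule is needed only during the $h$ stages after the departure. At those stages, the player either sees the entire history, or sees at least $m-h$ profiles of the main path before the departure. In both cases he can locate the departure. From then on the first rule applies, and the deviator cannot affect it.

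These strategies yield $y'$, and a player $i$ who departs from the main path gets at most $v_i+\epsilon'$. Payoffs of periodic paths are dense among the feasible vectors, and $\mathcal F$ is compact. This gives (ii). Under the assumption of (iii), the vectors $y'$ with $y'_i>v_i$ for all $i$ are dense in $\mathcal F$. For such a vector and small $\epsilon'$, the strategies form an exact equilibrium. Together with (i) and compactness, this gives (iii).
\end{IEEEproof}

Call a game \emph{neutral} if the players share one action set, and there is a transitive group of permutations of that set such that all payoffs are unchanged when one of these permutations is applied to all the actions at once.

\begin{coro}
The conclusions of Theorem~\ref{theo:folk} hold for
(a) the game $G^{(d)}$, where $G$ is any game with $n\geq3$ players and $d\geq\max_i|A_i|^{n-2}$;
(b) every neutral three-player game.
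\end{coro}

\begin{IEEEproof}
Part (a) was checked in Running Example II. For (b), let $k$ be the number of actions, and average an optimal $Q$ over the group. Since $V$ is convex and invariant, the average is optimal. Its marginals are uniform, so its entropy is at least $\log k$. Also, $k^2>k$. Thus, (\ref{eq:condition}) holds.
\end{IEEEproof}

\section{Tightness}
\label{sec:tight}
In the \emph{matching game} with parameters $k\geq2$ and $d\geq1$, each punisher chooses one of $k$ colors. The target chooses a color and one of $d$ messages, so that $|B|=kd$. He receives $-1$ if all $n$ colors agree, and $0$ otherwise. Here $v=-1/k$, which is attained when the punishers all play one uniformly random color. The usual min-max value is $-k^{-r}$. Put
\[
\kappa=\log k\;,\qquad\rho^*=\frac{r}{r-1}\cdot\frac{\kappa}{\kappa+\beta}\;.
\]

\begin{theo}
\label{theo:tight}
In the matching game,
\begin{align*}
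\lim_{m\to\infty}w(m,\lfloor\rho m\rfloor)&=-1/k&&\mbox{if }0<\rho\leq\rho^*\;,\\
\liminf_{m\to\infty}w(m,\lfloor\rho m\rfloor)&>-1/k&&\mbox{if }\rho>\rho^*\;.
\end{align*}
\end{theo}

Some values are listed in Table~\ref{tbl:thresholds}. In Running Example I, equal recall is exactly the threshold. With four players, equal recall no longer suffices.

\begin{table}[t]
\caption{Exact thresholds for some matching games with two colors.}
\label{tbl:thresholds}
\centering
\begin{tabular}{||c|c|c|c|c||}
\hline
$n$&$d$&Usual min-max&$v$&Threshold for $M/m$\\
\hline\hline
3&1&$-1/4$&$-1/2$&$1$\\ \hline
3&2&$-1/4$&$-1/2$&$2/3$\\ \hline
4&1&$-1/8$&$-1/2$&$3/4$\\ \hline
5&1&$-1/16$&$-1/2$&$2/3$\\ \hline
\end{tabular}
\end{table}

The first half of Theorem~\ref{theo:tight} follows from Theorem~\ref{theo:upper} and Corollary~\ref{coro:lower}. The second half requires three lemmas. As in \cite{Peretz13,BavlyPeretz}, the underlying principle is that a window can carry only a bounded amount of correlation between independent strategies. We first let the target recall a whole block, and then show that recall $M$ is enough.

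Let $\lambda=k(r-1)\kappa$. The following one-stage inequality is proved in the Appendix.

\begin{lemm}
\label{lemm:oneStage}
For all distributions $\xi_1,\ldots,\xi_r$ on the colors, there is a distribution $\pi$ on the colors such that
\[
\sum_c2^{\lambda\pi(c)}\prod_{i=1}^r\xi_i(c)\leq1\;.
\]
\end{lemm}

For the rest of this section, fix $\rho>\rho^*$ and independent mixed strategies $\mu_1,\ldots,\mu_r$ of recall $m$. We use the blocks of Section~\ref{sec:lower}, with
\[
\max\Big\{\rho,\frac r{r-1}\Big\}<\alpha<\rho\,\frac{\kappa+\beta}{\kappa}\;,
\]
and we put
\[
\gamma=\frac1{2k}\Big(\alpha-\frac r{r-1}\Big)>0\;.
\]
A letter of $S$ is \emph{unanimous} if its $r$ colors agree. Given $0<\delta<1$, a word over $S$ is \emph{light} if at most $\delta m$ of its letters are not unanimous. For $t\leq T$, the number of light words of length $t$ is at most
\[
k^t\sum_{s\leq\delta m}\binom Ts|S|^s\leq2^{\kappa t+\psi m}\;,
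\]
where $\psi=\psi(\delta)\to0$ as $\delta\to0$. Choose $\delta$, and then $0<\eta<1$, small enough that
\begin{gather}
\frac\delta k+\frac{\psi+\alpha\log(1+\delta)+\delta\log(1/\delta)}{\lambda}<\gamma\;,\label{eq:smallA}\\
(\alpha-\rho)\kappa+\psi<\rho\big(\beta-\log(1+\eta|B|)\big)\;,\label{eq:smallB}\\
\eta(\alpha+\gamma)<\delta/k\;.\label{eq:smallC}
\end{gather}

\subsection{Recalling a whole block}
Number the stages of a block $1,\ldots,T$, and consider a history of its first $t-1\geq m$ stages. Draw $\sigma_i$ from $\mu_i$, conditioned on its prescribing the recorded action of player $i$ at each of the stages $m+1,\ldots,t-1$. Let $\xi_i$ be the distribution of the color that it prescribes at stage $t$ (arbitrary if the conditioning event has probability zero). Note that we do \emph{not} condition on the first $m$ stages. Let $\pi_t$ be the distribution that Lemma~\ref{lemm:oneStage} assigns to $\xi_1,\ldots,\xi_r$. It is a function of the history within the block.

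The \emph{ideal rule} of the target is as follows. At reserved stages, he writes his frames. At free stages $t\leq m$, he plays uniformly on $B$. At free stages $t>m$, he plays uniformly on $B$ with probability $1-\eta$, and otherwise draws his color from $\pi_t$ and his message uniformly.

For a play of the block, let
\[
\Gamma=\sum_t\Big(\frac1k-\pi_t(c_t)\Big)\;,
\]
where $t$ ranges over the unanimous free stages after stage $m$, and $c_t$ is the punishers' color.

\begin{lemm}
\label{lemm:ideal}
With probability at least $1-1/m$, the punishers' profile $\sigma$ has the following property. For every block $j$ and every entering window $W_0$, the ideal rule has probability at most $1/m$ of producing a play in which the punishers' word is light and $\Gamma<\gamma m$.
\end{lemm}

\begin{IEEEproof}
Give a stage $t>m$ the weight $2^{\lambda\pi_t(c_t)}$ if it is unanimous, and the weight $\delta$ otherwise. Let $Y$ be the product of these weights. For $W\in A^m$, let $F(\sigma,j,W)$ be the expectation of $Y$ when the first $m$ stages of block $j$ are set to $W$, and play then continues by $\sigma$ and the ideal rule.

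Fix $j$ and $W$, and draw $\sigma$ from $\mu_1\times\cdots\times\mu_r$. The probability of a continuation given $\sigma$ is a product of one factor for each $\sigma_i$ and a factor that does not involve $\sigma$. So, given the history, the punishers' next colors are independent, with distributions $\xi_1,\ldots,\xi_r$. By Lemma~\ref{lemm:oneStage}, each weight has conditional expectation at most $1+\delta$. Hence,
\[
\E_\sigma F(\sigma,j,W)\leq(1+\delta)^T\;.
\]
Now define
\[
\Phi(\sigma)=\sum_{j=1}^{m^2}\E_b\sum_{a}F(\sigma,j,(a,b))\;,
\]
where $a$ ranges over the light words in $S^m$, and $b\in B^m$ is distributed as the first $m$ actions of the ideal rule in block $j$. That distribution depends on neither $\sigma$ nor $W_0$. By Markov's inequality, with probability at least $1-1/m$,
\[
\Phi(\sigma)\leq m^3\,2^{(\kappa+\psi)m}(1+\delta)^T\;.
\]

Fix such a $\sigma$, and any $j$ and $W_0$. The expectation of $Y$ times the indicator that the punishers' first $m$ letters are light is at most $\Phi(\sigma)$. So, outside an event of probability $1/m$, every play with a light word has
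\[
Y\leq m^4\,2^{(\kappa+\psi)m}(1+\delta)^T\;.
\]
Taking logarithms, we get for such a play that
\begin{multline*}
\lambda\sum_t\pi_t(c_t)\leq\big(\kappa+\psi+\alpha\log(1+\delta)\\
+\delta\log(1/\delta)+o(1)\big)\,m\;,
\end{multline*}
where the sum is over the unanimous stages after stage $m$. At least $(\alpha-1-\delta-o(1))m$ of these stages are free. Since
\[
\frac{\alpha-1}k-\frac\kappa\lambda=2\gamma\;,
\]
it follows from (\ref{eq:smallA}) that $\Gamma\geq\gamma m$.
\end{IEEEproof}

\subsection{Recalling $M$ stages}
The actions of the ideal rule are nearly uniform. They can therefore serve as a hash of the stages that have left the window, as in random binning \cite{Cover}.

Let the table $R_j$ hold an independent uniform variable $U(a)\in[0,1]$ for each word $a$ over $S$ of length less than $T$. When the punishers have played $a$ so far in the block, let the ideal rule use $U(a)$ to sample its action. Given $R_j$, each word $a$ of length $t-1$ then determines a full history of $t-1$ stages, which we call its \emph{completion}. It also determines an action $b(a)$ for stage $t$. The completion involves only the variables of the proper prefixes of $a$.

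The \emph{actual rule} at stage $t$ is as follows. The target looks for a light word $\hat a$ of length $t-1$ whose completion agrees with his window in the last $\min\{M,t-1\}$ stages. If there is not exactly one, he takes $\hat a$ to be a fixed word of length $t-1$. He then plays $b(\hat a)$. This is a block strategy of recall $M$.

\begin{lemm}
\label{lemm:decode}
Fix $\sigma$, $j$, and $W_0$, and run both rules with the same table. With probability $1-o(1)$, the following holds: if the punishers' word in the actual play is light, then the two plays coincide, and $\hat a$ is the true word at every stage.
\end{lemm}

\begin{IEEEproof}
Condition on the ideal play and on the variables $U$ that it uses. The other variables remain independent and uniform. Call a light word of length $t-1$ a \emph{rival} if it differs from the punishers' word in the first $t-1$ stages of the ideal play, but its completion agrees with that play in the last $\min\{M,t-1\}$ of these stages.

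A rival requires $t-1>M$, and must differ from the true word within its first $t-1-M$ letters. So there are at most $2^{\kappa(T-M)+\psi m}$ candidates for each $t$. In the last $M$ stages of a candidate's completion, the target's actions are sampled from distinct variables that the ideal play did not use. At a free stage, no action has probability above $2^{-\beta}(1+\eta|B|)$. Thus, the probability that a rival exists is at most
\[
T\cdot2^{\kappa(T-M)+\psi m}\big(2^{-\beta}(1+\eta|B|)\big)^{M-o(m)}\;,
\]
which is $o(1)$ by (\ref{eq:smallB}). If there is no rival, the claim follows by induction on $t$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:tight}]
Only the case $\rho>\rho^*$ remains. Let the target use the actual rule. Fix $\sigma$ as in Lemma~\ref{lemm:ideal}, and fix $j$ and $W_0$.

At stage $t$, both $\hat a$ and the punishers' letter are determined by the variables of words shorter than $t-1$. Given these variables, $U(\hat a)$ is uniform. So, at a free stage, the conditional expectation of $g+1/k$ is
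\[
\begin{cases}
1/k&\mbox{if the letter is not unanimous,}\\
0&\mbox{if it is unanimous and }t\leq m,\\
\eta\,(1/k-\pi_t(c_t))&\mbox{otherwise,}
\end{cases}
\]
where $\pi_t$ is computed from the completion of $\hat a$. Let $X$ be the sum of these quantities over the free stages. We always have $X\geq-\eta T$. If the punishers' word is not light, then by (\ref{eq:smallC}),
\[
X\geq\delta m/k-\eta T-o(m)\geq\eta\gamma m\;.
\]
If it is light, then by Lemmas~\ref{lemm:ideal} and~\ref{lemm:decode} we have $X=\eta\Gamma\geq\eta\gamma m$, outside an event of probability $o(1)$. There are $o(m)$ reserved stages. Therefore, the expected average payoff in the block is at least
\[
-\frac1k+\frac{\eta\gamma}{\alpha}-o(1)\;.
\]
By Lemma~\ref{lemm:blocks}, the same bound holds for the long-run payoff. It also holds after averaging over $\sigma$, since the excluded profiles have probability at most $1/m$. Some choice of the tables does at least as well as the average, and that choice is a pure strategy of recall $M$. As $\eta\gamma/\alpha$ is positive and does not depend on $\mu_1,\ldots,\mu_r$, the theorem follows.
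\end{IEEEproof}

\section*{Appendix}
We prove Lemma~\ref{lemm:oneStage} by passing to a concave maximization over distributions on the colors.

\begin{IEEEproof}[Proof of Lemma~\ref{lemm:oneStage}]
Let $p(c)=\prod_i\xi_i(c)$, and note that $\sum_cp(c)\leq1$. If $p(c)=0$ for some $c$, take $\pi$ to be concentrated on that $c$. Otherwise, define
\[
f(\pi,\nu)=H(\nu)+\sum_c\nu(c)\big(\lambda\pi(c)+\log p(c)\big)
\]
for distributions $\pi$ and $\nu$ on the colors. By the non-negativity of relative entropy,
\[
\log\sum_cp(c)2^{\lambda\pi(c)}=\max_\nu f(\pi,\nu)\;.
\]
The function $f$ is continuous, affine in $\pi$, and concave in $\nu$. So, by the minimax theorem \cite{Sion}, it is enough to show that $\min_\pi f(\pi,\nu)\leq0$ for every $\nu$.

Let $\nu_0=\min_c\nu(c)$. For each $i$ we have $\sum_c\nu(c)\log\xi_i(c)\leq-H(\nu)$. Hence,
\[
\min_\pi f(\pi,\nu)\leq\lambda\nu_0-(r-1)H(\nu)\;.
\]
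Now, $\nu$ is a mixture in which the uniform distribution has weight $k\nu_0$. By concavity, $H(\nu)\geq k\nu_0\kappa$. Since $\lambda=k(r-1)\kappa$, the right-hand side above is at most $0$.
\end{IEEEproof}

\end{document}
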